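\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Spec}{Spec}

\title{Toric charts of secant varieties without cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Micha\l ek, Oeding and Zwiernik that the secant line variety of a Segre product is covered by normal affine toric varieties, and so has rational singularities. We identify the coordinate ring of a chart directly with the algebra of lattice points of a cone. One elementary factorization of monomials gives both the toric structure and normality. The proof needs no cumulant coordinates, set partitions or Gr\"obner bases.
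\end{abstract}

\maketitle

\section{Introduction}

The monomials whose exponents lie in a rational polyhedral cone span a normal ring with rational singularities. In this note we compare one such ring with the ring of functions on a chart of a secant variety. Let $X=\P^{k_1}\times\dots\times\P^{k_n}$ in its Segre embedding, where $n\geq 1$ and all $k_i\geq 1$. Its \emph{secant variety} $\Sec(X)$ is the closure of the union of the lines through two points of $X$. The points of $\Sec(X)$ are the tensors of border rank at most two, up to scale.

Landsberg and Weyman \cite{LW} showed by representation theory that $\Sec(X)$ has rational singularities in special cases. The general case was settled with tools from statistics. Zwiernik and Smith \cite{ZS} had found product formulas for binary tree models in terms of tree cumulants, and Sturmfels and Zwiernik \cite{SZ} had shown that the tangential variety of $(\P^1)^n$ is toric in cumulant coordinates. Micha\l ek, Oeding and Zwiernik then obtained the following result \cite[Theorem~7.10]{MOZ}, of which we give a new proof.

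\begin{mainthm}
The variety $\Sec(\P^{k_1}\times\dots\times\P^{k_n})$ has an open covering by normal affine toric varieties. Consequently it is normal and Cohen--Macaulay, and has rational singularities.
\end{mainthm}

The proof in \cite{MOZ} has two separate parts. The first constructs \emph{secant cumulants} by two nonlinear changes of coordinates, a sum over subsets followed by a sum over interval partitions. A divisibility argument and an inductive summation then evaluate these coordinates on the secant variety. The second part shows that the resulting toric variety is normal, either by a square-free Gr\"obner basis or by an induction with three cases \cite[Theorems~7.5 and~7.9, Remark~7.14]{MOZ}.

The later treatments that we know \cite{CCMRZ,MM,MPS,KMZ} keep both changes of coordinates. The closest to this note is that of Khadam, Micha\l ek and Zwiernik \cite[Sections~2 and~3]{KMZ}. It repeats the divisibility argument, leaves the final summation to the reader, and proves normality by induction and cases. The general results of Ullery \cite{U} and of Chou and Song \cite{CS} concern $3$-very ample embeddings, so they do not apply to Segre products, which contain lines.

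We proceed in the opposite order. We start from a ring $R$ that is normal and toric by definition, and find generators $z_I$ of $R$ by dealing the variables of a monomial into piles. Next we expand the tensor entries $x_I$ and see that every monomial in them lies in $R$. The same dealing then shows that $x_I$ is $z_I$ plus a combination of products of smaller generators. Hence the $x_I$ generate $R$, which proves the theorem. There is no change of coordinates to construct or evaluate, and normality needs no argument of its own.

The new point is this double use of one factorization. Its ingredients are known. The parameters $q,u,w$ of Section~\ref{sec:secant} come from the proof of \cite[Theorem~4.5]{MOZ}. The dealing is the sorting operation of Sturmfels \cite[Section~14A]{S}, which is applied to pairs of generators in \cite[Section~7]{MOZ} to obtain a Gr\"obner basis. The recurrence \eqref{eq:rec} is the usual one for the moments of a distribution on two points.

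The whole proof is in Sections~\ref{sec:toric} and~\ref{sec:secant}, and the only outside result it uses is the textbook Fact~\ref{fact}. In Section~\ref{sec:cumulants} we recover the secant cumulants from it, and in Section~\ref{sec:SV} we note that it also applies to Segre--Veronese varieties. The ground field is $\C$.

\section{The toric ring $R$}\label{sec:toric}

We begin with what we need from toric geometry.

\begin{fact}\label{fact}
If $\sigma\subseteq\R^d$ is a rational polyhedral cone, then $\Spec\C[\sigma\cap\Z^d]$ is a normal affine toric variety \cite[Proposition~1.2.17, Theorem~1.3.5]{CLS}. Normal toric varieties are Cohen--Macaulay and have rational singularities \cite[Theorems~9.2.9 and~11.4.2]{CLS}.
\end{fact}

Let $E=E_1\sqcup\dots\sqcup E_n$ be a set with $|E_i|=k_i$. Call a subset $I\subseteq E$ \emph{transversal} if it meets each $E_i$ at most once. For a family $w=(w_e)_{e\in E}$ we write $w^I=\prod_{e\in I}w_e$. For $\alpha\in\N^E$ we write $w^\alpha=\prod_e w_e^{\alpha_e}$, $|\alpha|=\sum_{e\in E}\alpha_e$ and $|\alpha|_i=\sum_{e\in E_i}\alpha_e$.

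\begin{defn}[$R$, $z_I$]\label{def:R}
Let $q$, $u_e$, $w_e$ ($e\in E$) be algebraically independent over $\C$. Let $R\subseteq\C[q,u,w]$ be the span of the monomials $q^rw^\alpha u^\beta$ such that
\begin{equation}\label{eq:cone}
|\alpha|\geq 2r\qquad\text{and}\qquad |\alpha|_i\leq r\quad\text{for } i=1,\dots,n.
\end{equation}
For a nonempty transversal set $I$, define $z_I\in R$ by
\[
z_I=u_e\quad\text{if } I=\{e\},\qquad\qquad z_I=q\,w^I\quad\text{if } |I|\geq 2.
\]
\end{defn}

The exponents $(r,\alpha,\beta)$ allowed here are all the lattice points of a rational polyhedral cone. So $R$ is a ring, and $\Spec R$ is a normal affine toric variety.

\begin{lem}\label{lem:deal}
Each monomial $q^rw^\alpha u^\beta$ of $R$ is a product of $r+|\beta|$ factors of the form $z_I$. In particular the $z_I$ generate $R$.
\end{lem}

\begin{proof}
The monomial $u^\beta$ supplies $|\beta|$ factors. If $r=0$, then $\alpha=0$ and we are done. Otherwise list the variables of $w^\alpha$ with repetition, first those from $E_1$, then those from $E_2$, and so on. Deal the list into $r$ piles, putting the $j$-th entry on pile $j \bmod r$. The entries from $E_i$ occupy at most $r$ consecutive places, so no pile gets two of them. The list has at least $2r$ entries, so each pile gets at least two. Thus the piles are transversal sets $I_1,\dots,I_r$ of size at least two, and $q^rw^\alpha=z_{I_1}\cdots z_{I_r}$.
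\end{proof}

\section{The coordinate ring of the secant}\label{sec:secant}

Index the homogeneous coordinates of $\P^{k_i}$ by $\{0\}\sqcup E_i$. A Segre coordinate is a product of one coordinate from each factor. We denote it by $x_I$, where $I$ is the transversal set formed by the nonzero indices chosen. In the affine chart $U=\{x_\emptyset=1\}$, the variety $X$ consists of the points $(a^I)_I$ with $a\in\C^E$, and these are dense in $X$. So $V=\Sec(X)\cap U$ is the closure of the image of the map
\begin{equation}\label{eq:param}
x_I=(1-t)\,a^I+t\,b^I,\qquad t\in\C,\quad a,b\in\C^E.
\end{equation}
From now on $t,a_e,b_e$ are indeterminates. Then $\C[V]$ is the subalgebra of the field $\C(t,a,b)$ generated by the polynomials \eqref{eq:param}. In this field put
\[
q=\frac{t(1-t)}{(1-2t)^2},\qquad u_e=(1-t)a_e+tb_e,\qquad w_e=(1-2t)(b_e-a_e).
\]
Solving for $a_e$ and $b_e$ gives
\begin{equation}\label{eq:ab}
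a_e=u_e+\lambda w_e,\quad b_e=u_e+\mu w_e,\qquad\text{where}\quad \lambda=\frac{-t}{1-2t},\quad \mu=\frac{1-t}{1-2t}.
\end{equation}
Thus $\C(t,a,b)=\C(t,u,w)$, and this field is algebraic over $\C(q,u,w)$ because $q$ is a nonconstant function of $t$. Its transcendence degree is $2|E|+1$, so the elements $q,u_e,w_e$ are algebraically independent. We use them in Definition~\ref{def:R}. Now $\C[V]$ and $R$ are subrings of the same field.

\begin{prop}\label{prop:equal}
We have $\C[V]=R$.
\end{prop}

\begin{proof}
Let $I$ be a nonempty transversal set. Substituting \eqref{eq:ab} in \eqref{eq:param} and expanding, we get
\begin{equation}\label{eq:expand}
x_I=\sum_{J\subseteq I}c_{|J|}\,w^Ju^{I\setminus J},\qquad\text{where}\quad c_m=(1-t)\lambda^m+t\mu^m.
\end{equation}
Since $\lambda+\mu=1$ and $\lambda\mu=-q$, both $\lambda$ and $\mu$ satisfy $\xi^2=\xi+q$. Hence
\begin{equation}\label{eq:rec}
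c_0=1,\qquad c_1=0,\qquad c_m=c_{m-1}+q\,c_{m-2}\quad\text{for } m\geq 2.
\end{equation}
So $c_2=c_3=q$. By induction, for all $m\geq2$ the element $c_m$ is $q$ plus an integer combination of powers $q^r$ with $2\leq r\leq m/2$.

It follows that $x_I$ is an integer combination of $u^I$ and of monomials $q^rw^Ju^{I\setminus J}$ with $J\subseteq I$ and $1\leq r\leq |J|/2$. These satisfy \eqref{eq:cone}, because $J$ is transversal. By Lemma~\ref{lem:deal} they are products of generators $z_K$, with $|I|$ and $r+|I\setminus J|$ factors respectively. The only one with a single factor is $z_I$, and its coefficient is $1$. In each product the sizes $|K|$ add up to $|I|$, as one sees from the total degree in $u,w$. Therefore
\begin{equation}\label{eq:triangular}
x_I=z_I+\bigl(\text{a polynomial in the } z_K \text{ with } |K|<|I|\bigr).
\end{equation}
This shows that $x_I\in R$ and, by induction on $|I|$, that $z_I\in\C[V]$. As the $x_I$ generate $\C[V]$ and the $z_I$ generate $R$, the two rings are equal.
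\end{proof}

\begin{thm}\label{thm:main}
The variety $\Sec(\P^{k_1}\times\dots\times\P^{k_n})$ has an open covering by normal affine toric varieties. Consequently it is normal and Cohen--Macaulay, and has rational singularities.
\end{thm}

\begin{proof}
The open sets $\Sec(X)\cap\{x_I\neq0\}$ cover $\Sec(X)$. Permutations of the coordinates within the factors $\P^{k_i}$ preserve $\Sec(X)$ and act transitively on the Segre coordinates. So each of these open sets is isomorphic to $V$, which is $\Spec R$ by Proposition~\ref{prop:equal}. The listed properties are local, and they follow from Fact~\ref{fact}.
\end{proof}

\begin{exmp}
Let $X=(\P^1)^4$ and $E_i=\{i\}$. Then $x_{12}=z_{12}+z_1z_2$ and
\[
x_{123}=z_{123}+z_1z_{23}+z_2z_{13}+z_3z_{12}+z_1z_2z_3.
\]
A higher power of $q$ first occurs in $c_4=q+q^2$. Dealing $w_1,w_2,w_3,w_4$ into two piles turns the part $c_4w_1w_2w_3w_4$ of $x_{1234}$ into $z_{1234}+z_{13}z_{24}$.
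\end{exmp}

\begin{rem}
Lemma~\ref{lem:deal} and Proposition~\ref{prop:equal} also give the precise form of the chart found in \cite[Theorem~7.3]{MOZ}, namely
\[
V\cong\C^{k_1+\dots+k_n}\times\Spec\C[\,q\,w^I: I\text{ transversal},\ |I|\geq2\,].
\]
We divided only by $1-2t$, which is a nonzero polynomial in every characteristic. So the covering by normal toric varieties exists over any algebraically closed field.
\end{rem}

\begin{rem}
The inequalities \eqref{eq:cone} have a geometric meaning. Let $L=\mathcal O_X(1,\dots,1)$ and let $\mathfrak m$ be the ideal sheaf of the origin of $X\cap U$. For fixed $r$, the monomials $w^\alpha$ satisfying \eqref{eq:cone} form a basis of $H^0(L^r\otimes\mathfrak m^{2r})$. Lemma~\ref{lem:deal} says that $\bigoplus_rH^0(L^r\otimes\mathfrak m^{2r})$ is generated in degree one. This is the condition in Ullery's normality criterion for $3$-very ample embeddings \cite[Theorem~D]{U}.
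\end{rem}

\section{Relation to secant cumulants}\label{sec:cumulants}

Our proof never needs a formula for $z_I$ in terms of the $x_J$. One can nevertheless be read off from \eqref{eq:rec}. Order $E$ so that $E_1<\dots<E_n$. For $|I|\geq2$, the central moment $y_I$ of \cite[Section~2]{MOZ} restricts to $V$ as
\[
y_I=\sum_{J\subseteq I}x_J\,(-u)^{I\setminus J}=(1-t)(a-u)^I+t(b-u)^I=c_{|I|}\,w^I.
\]
The secant cumulant indexed by $I$ is $\sum_\pi(-1)^{|\pi|-1}\prod_{B\in\pi}y_B$, where $\pi$ ranges over the partitions of $I$ into intervals of size at least two. The following is \cite[Lemmas~3.1 and~7.1]{MOZ}.

\begin{prop}
For $|I|\geq2$, the secant cumulant indexed by $I$ restricts to $z_I=q\,w^I$ on $V$.
\end{prop}

\begin{proof}
By \eqref{eq:rec}, the series $F(s)=\sum_{m\geq0}c_ms^m$ equals $(1-s)/(1-s-qs^2)$. The secant cumulant is $w^I$ times the coefficient of $s^{|I|}$ in
\[
\sum_{l\geq1}(-1)^{l-1}\bigl(F(s)-1\bigr)^l=1-\frac1{F(s)}=\frac{qs^2}{1-s},
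\]
and this coefficient is $q$.
\end{proof}

\section{Generalization to Segre--Veronese varieties}\label{sec:SV}

The same argument gives the extension of Theorem~\ref{thm:main} obtained in \cite{MPS,KMZ}.

\begin{thm}
Embed $\P^{k_1}\times\dots\times\P^{k_n}$ by $\mathcal O(d_1,\dots,d_n)$, where all $d_i\geq1$. Its secant variety has an open covering by normal affine toric varieties.
\end{thm}

\begin{proof}
Replace transversal sets by multisets having at most $d_i$ elements from each $E_i$, and replace $|\alpha|_i\leq r$ in \eqref{eq:cone} by $|\alpha|_i\leq d_ir$. In Lemma~\ref{lem:deal} the entries from $E_i$ now occupy at most $d_ir$ consecutive places, so each pile gets at most $d_i$ of them. The terms of \eqref{eq:expand} acquire integer multiplicities, equal to $1$ for $J=\emptyset$ and for $J=I$. The rest of the proof of Proposition~\ref{prop:equal} is unchanged, so the chart $x_\emptyset\neq0$ of the secant variety is $\Spec R$.

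The group $\prod_iGL_{k_i+1}(\C)$ preserves the secant variety. It moves $x_\emptyset$ to every product $\ell_1^{d_1}\cdots\ell_n^{d_n}$, where $\ell_i$ is a nonzero linear form on the $i$-th factor. In characteristic zero these products span all forms of multidegree $(d_1,\dots,d_n)$. Hence the translates of the chart cover the secant variety.
\end{proof}

\end{document}
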